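\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\GG{{\mathbf G}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frd{\mathfrak{d}}
\def\frm{\mathfrak{m}}
\def\frq{\mathfrak{q}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Minimal log discrepancies and log canonical places]{Invariance of minimal log discrepancies under perturbation along a log canonical place}
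\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first proofs of the Ascending Chain Condition for log canonical thresholds on smooth and l.c.i. varieties rest on a theorem of Koll\'ar: a threshold computed by a divisor $F$ is not affected by terms of higher order along $F$. We prove that such terms do not affect the minimal log discrepancy at any point of the center of $F$ either. It follows that the fibers of a family of log canonical pairs carry a lower semicontinuous version of the minimal log discrepancy. This invariant is constant for log Calabi--Yau families over $\PP^1$ with trivial relative log canonical class, although such families need not be isotrivial.
\end{abstract}

\keywords{Minimal log discrepancy, log canonical place, Inversion of Adjunction}

\maketitle

\section{Introduction}

All varieties in this note are defined over $\CC$. A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\RR$-divisor such that $K_X+\Delta$ is $\RR$-Cartier. We also consider \emph{triples} $(X,\Delta,\fra)$, where $\fra=\prod_j\fra_j^{c_j}$ is a formal product of nonzero ideals with positive real exponents. Every prime divisor over $X$ has a log discrepancy with respect to the triple. The triple is log canonical if none of these numbers is negative, and a divisor of log discrepancy zero is then a \emph{log canonical place}. The \emph{minimal log discrepancy} $\mld_W(X,\Delta,\fra)$ along a proper closed subset $W$ is the infimum of the log discrepancies of the divisors with center in $W$.

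The Ascending Chain Condition (ACC) for log canonical thresholds was proved on smooth and l.c.i. varieties in \cite{dFM} and \cite{dFEM}, and in general in \cite{HMX}. For the termination of flips one needs the finer invariant above. By \cite{Sho}, termination follows from the lower semicontinuity and the ACC of minimal log discrepancies. Proofs of lower semicontinuity have recently been given in the preprints \cite{Lan} and \cite{Liu}, and all our results depend on that theorem. The ACC for minimal log discrepancies is open, and we do not prove it here.

What we do is extend to minimal log discrepancies the result on which the proofs in \cite{dFM} and \cite{dFEM} are based. This is Koll\'ar's theorem \cite{Kol1} (see also \cite{dFEM}), according to which a log canonical pair stays log canonical when its equations are changed by terms of higher order along a log canonical place. Recall that $X$ is \emph{of klt type} if locally there is a klt pair $(X,\Delta_0)$.

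\begin{theorem}\label{thm1}
Let $(X,\Delta,\prod_j\fra_j^{c_j})$ be log canonical, with $X$ of klt type, and let $F$ be a log canonical place. Put $\frq_j=\{h\in\cO_X\mid\ord_F(h)>\ord_F(\fra_j)\}$, and let $\frb_j$ be ideals such that $\frb_j+\frq_j=\fra_j+\frq_j$ for all $j$. Then $(X,\Delta,\prod_j\frb_j^{c_j})$ is log canonical around the center of $F$, and for every closed point $x$ of this center
$$\mld_x\Big(X,\Delta,\prod_j\frb_j^{c_j}\Big)=\mld_x\Big(X,\Delta,\prod_j\fra_j^{c_j}\Big).$$
\end{theorem}

If the center of $F$ is a point, both sides vanish and we recover Koll\'ar's theorem. The new case is that of a positive-dimensional center, where the two sides are in general computed by divisors other than $F$. Musta\c{t}\u{a}'s ideal-adic semicontinuity problem, studied in \cite{Kaw}, concerns perturbations by a sufficiently high power of the ideal of $x$. The perturbations in Theorem~\ref{thm1} are of a different kind: they vanish along the whole center, but may have low order at $x$.

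Our applications concern families. A morphism $f\colon(X,\Delta)\to B$ to a smooth variety is \emph{locally stable} if for every closed point $x\in X$ there are local coordinates $y_1,\ldots,y_d$ centered at $f(x)$ such that $(X,\Delta+\sum_i\dv(y_i\circ f))$ is log canonical around $x$; see \cite{Kol2}. Nakamura and Shibata \cite{NS} discovered that when the fibers are not klt, their minimal log discrepancies satisfy neither Inversion of Adjunction nor lower semicontinuity. The next result provides a substitute.

\begin{theorem}\label{thm2}
If $f\colon(X,\Delta)\to B$ is locally stable, then
$$\mu_f(x):=\mld_x\Big(X,\Delta+\sum_i\dv(y_i\circ f)\Big)$$
does not depend on the local coordinates centered at $f(x)$. The function $\mu_f$ is lower semicontinuous on the closed points of $X$.
\end{theorem}

Whenever precise Inversion of Adjunction holds, $\mu_f(x)$ is the minimal log discrepancy of the fiber. It holds for normal l.c.i. varieties by \cite{EM}, and for dlt pairs and for klt Cartier divisors on $\QQ$-Gorenstein varieties by \cite{GNS}. The content of Theorem~\ref{thm2} lies in the cases when it fails.

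For families of log Calabi--Yau fibrations we obtain more than semicontinuity. By a \emph{contraction} we mean a projective surjective morphism with connected fibers between normal quasi-projective varieties.

\begin{theorem}\label{thm3}
Let $(X,\Delta)$ be log canonical, and let $(p,f)\colon X\to Z\times\PP^1$ be a contraction, with $\dim Z\geq1$. Assume that
$$K_X+\Delta\sim_{\RR}f^*K_{\PP^1}+p^*L$$
for an $\RR$-Cartier divisor $L$ on $Z$, and write $X_b=f^*(b)$. Then for all closed points $b\in\PP^1$ and $z\in Z$, the pair $(X,\Delta+X_b)$ is log canonical and
$$\mld_{p^{-1}(z)\cap X_b}(X,\Delta+X_b)=\mld_{p^{-1}(z)}(X,\Delta).$$
In particular, the left-hand side is independent of $b$.
\end{theorem}

A family of projective klt pairs with trivial relative log canonical class is isotrivial, by a theorem of Ambro \cite{Amb2}. This is false for log canonical pairs (see Example~\ref{example}). Theorem~\ref{thm3} says that, as far as minimal log discrepancies are concerned, such a family still behaves like a product. Corollary~\ref{additivity} makes this precise, and Remark~\ref{rem_ACC} explains the connection with the ACC Conjecture.

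To prove Theorem~\ref{thm1}, we degenerate $X$ to the spectrum of the graded ring of $\ord_F$, make a base change of high degree, and apply lower semicontinuity on the total space. This use of lower semicontinuity is due to Gongyo, Nakamura and Shibata \cite{GNS}, who treat a divisor $F$ lying on $X$. It produces a valuation with high order along $F$, but that valuation may have even higher order along the ideals $\frb_j$, and then the perturbation remains visible. We deal with this by truncating the $\frb_j$ with powers of one more variable, whose order is bounded by the log discrepancy. The construction was suggested by the collision of marked points on a curve in the theory of arc and loop spaces, as in \cite{KV}.

\section{Log discrepancies and Rees degenerations}

This section contains the facts about log discrepancies that we need, and the degeneration used in the proof of Theorem~\ref{thm1}. We refer to \cite{KM} for the standard terminology.

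A \emph{divisorial valuation} is a valuation $v=q\cdot\ord_E$, where $E$ is a prime divisor over $X$ and $q$ is a positive integer. We write $A_{X,\Delta}(v)$ for $q$ times the log discrepancy of $E$, and we put
$$A_{X,\Delta,\fra}(v)=A_{X,\Delta}(v)-\sum_jc_jv(\fra_j).$$
The trivial valuation has log discrepancy $0$. The center of a valuation is regarded as an irreducible closed subset.

We use two results from the literature.
\begin{enumerate}
\item[i)] (\cite[Theorem~1.1]{Lan}, \cite{Liu}.) For every pair $(X,\Delta)$, the function $x\mapsto\mld_x(X,\Delta)$ is lower semicontinuous on the closed points of $X$.
\item[ii)] (\cite[Proposition~2.1]{Amb1}.) Let $(X,\Delta)$ be log canonical, and let $C\subsetneq X$ be irreducible and closed. Let $\mld_{\eta_C}(X,\Delta)$ be the least log discrepancy of a divisor with center equal to $C$. Then for general $x\in C$ we have $\mld_x(X,\Delta)=\mld_{\eta_C}(X,\Delta)+\dim C$.
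\end{enumerate}

\begin{remark}\label{rem_closed}
By ii), two log canonical pairs on $X$ with the same minimal log discrepancy at every closed point of $W$ have the same minimal log discrepancy along $W$.
\end{remark}

Lower semicontinuity enters our arguments only through the following standard consequence.

\begin{lemma}\label{special}
Let $(X,\Delta,\fra)$ be log canonical, and let $v$ be a divisorial valuation with center $C$. If $C'\subseteq C$ is an irreducible closed subset of codimension $e$ in $C$, then there is a divisorial valuation $v'$ with center $C'$ such that
$$A_{X,\Delta,\fra}(v')\leq A_{X,\Delta,\fra}(v)+e.$$
\end{lemma}

\begin{proof}
We may assume that $X$ is affine. Choose a log resolution of the triple on which the inverse images of $C$ and $C'$ are divisors. Replace each $\fra_j^{c_j}$ by $c_j/M$ times the sum of the divisors of $M$ general elements of $\fra_j$, where $M>c_j$. The moving parts of these divisors are transverse to the other divisors on the resolution. Hence we get a log canonical pair with the same $\mld_{\eta_C}$ and $\mld_{\eta_{C'}}$ as the triple.

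For this pair, ii) gives $\mld_x\leq A_{X,\Delta,\fra}(v)+\dim C$ at a general point of $C$. By i) the same bound holds at every point of $C$. Now apply ii) to $C'$.
\end{proof}

Let $t_1,\ldots,t_r$ be the coordinates on $\AA^r$. We keep the notation $\Delta$ for the pull-back of $\Delta$ to $X\times\AA^r$, and we denote by $u_X$ the restriction of a valuation $u$ to $\CC(X)$.

\begin{lemma}\label{product}
Let $(X,\Delta)$ be a pair.
\begin{enumerate}
\item[i)] If $u$ is a divisorial valuation with center on $X\times\AA^r$, then $u_X$ is trivial or divisorial, and
$$A_{X\times\AA^r,\Delta}(u)\geq A_{X,\Delta}(u_X)+\sum_iu(t_i).$$
\item[ii)] Let $v$ be a divisorial valuation with center on $X$, and let $e_1,\ldots,e_r\in\ZZ_{\geq0}$. Its Gauss extension
$$u\Big(\sum_\beta h_\beta t^\beta\Big)=\min_\beta\Big\{v(h_\beta)+\sum_ie_i\beta_i\Big\}$$
is divisorial, and equality holds for it in i).
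\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of a divisorial valuation to a subfield is trivial or divisorial, by Abhyankar's inequality. Suppose that $u_X=q\cdot\ord_E$. We replace $X$ by a small neighborhood of the generic point of $E$ on a resolution, on which the crepant boundary is a multiple of $E$. The inequality in i) then says that $u$ has nonnegative log discrepancy for the simple normal crossing pair $(X\times\AA^r,E+\sum_i\dv(t_i))$, which is true. If $u_X$ is trivial, we argue in the same way without $E$. The valuation in ii) is monomial for this pair, so its log discrepancy for it is zero.
\end{proof}

\begin{remark}\label{rem_product}
In particular, if $(X,\Delta)$ is log canonical, then
$$\mld_{W\times\{0\}}\Big(X\times\AA^r,\Delta+\sum_i\dv(t_i)\Big)=\mld_W(X,\Delta).$$
Moreover, $(X,\Delta)$ is log canonical if the pair on the left is log canonical around $X\times\{0\}$. The same assertions hold for the total space of a line bundle with its zero section. They also hold for the product with a smooth germ, since log discrepancies are not changed by \'etale morphisms.
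\end{remark}

Suppose now that $X=\Spec R$ is affine, that $(X,\Delta_0)$ is klt for some $\Delta_0$, and that $F$ is a log canonical place of a log canonical triple $(X,\Delta,\fra)$. For $i\in\ZZ$, put $I_i=\{h\in R\mid\ord_F(h)\geq i\}$. Given a positive integer $N$, let
$$\cR=\bigoplus_{i\in\ZZ}I_{\lceil i/N\rceil}\,s^{-i}\subseteq R[s,s^{-1}],\qquad\cX=\Spec\cR.$$
The morphism $\pi\colon\cX\to X\times\AA^1$ is an isomorphism over $X\times\GG_m$. We denote by $\Delta_{\cX}$ the closure of $\Delta\times\GG_m$.

\begin{proposition}\label{rees}
With the above notation, the following hold.
\begin{enumerate}
\item[i)] $(\cX,\Delta_{\cX})$ is a pair, and
$$K_{\cX}+\Delta_{\cX}=\pi^*(K_{X\times\AA^1}+\Delta)+N\cdot A_{X,\Delta}(\ord_F)\cdot\dv(s).$$
\item[ii)] If $x$ is a closed point of the center of $F$, then the closure of $\{x\}\times\GG_m$ in $\cX$ meets $\dv(s)$.
\end{enumerate}
\end{proposition}

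\begin{proof}
Replacing $\fra$ by general divisors as in Lemma~\ref{special}, we get a log canonical pair $(X,\Delta_1)$ with log canonical place $F$. For small $\epsilon>0$, the pair $(X,\epsilon\Delta_0+(1-\epsilon)\Delta_1)$ is klt, and $F$ has log discrepancy less than $1$ with respect to it. By \cite[Corollary~1.4.3]{BCHM}, $F$ is a divisor on a $\QQ$-factorial projective birational model that is of Fano type over $X$. Hence $\bigoplus_{i\geq0}I_i$ is a finitely generated $R$-algebra by \cite[Corollary~1.3.2]{BCHM}, and so is $\cR$.

Let $w$ be the Gauss extension of $N\cdot\ord_F$ with $w(s)=1$. The ring $\cR$ is the intersection of $R[s,s^{-1}]$ with the valuation ring of $w$, so it is normal. The ideal $s\cR$ consists of the elements with $w>0$, so $\dv(s)$ is a prime divisor, with valuation $w$. Lemma~\ref{product} gives $A_{X\times\AA^1,\Delta}(w)=N\cdot A_{X,\Delta}(\ord_F)+1$. This proves the formula in i), which shows in turn that $K_{\cX}+\Delta_{\cX}$ is $\RR$-Cartier.

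For ii), note that $I_i\subseteq\frm_x$ for all $i>0$. Evaluation at $x$ therefore maps $\cR$ into $\CC[s]$. In other words, $\{x\}\times\GG_m$ extends to a section of $\cX\to\AA^1$.
\end{proof}

\section{Perturbations along a log canonical place}

We work in the setting of Theorem~\ref{thm1}, and fix a closed point $x$ in the center of $F$. We may assume that $X$ is affine and underlies a klt pair. Put
$$\frc_j=\fra_j+\frq_j=\frb_j+\frq_j,\qquad d_j=\ord_F(\fra_j)=\ord_F(\frb_j)=\ord_F(\frc_j).$$
We compare the $\frb_j$ with the larger ideals $\frc_j$. For $0\leq\lambda\leq1$, let
$$A_\lambda(v)=A_{X,\Delta}(v)-\sum_jc_j\big(\lambda\,v(\frb_j)+(1-\lambda)\,v(\frc_j)\big).$$
This is an affine nonincreasing function of $\lambda$. Since $\fra_j\subseteq\frc_j$, we have $A_0\geq0$ on all divisorial valuations with center on $X$. The fact that $F$ is a log canonical place means that
\begin{equation}\label{place}
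A_{X,\Delta}(\ord_F)=\sum_jc_jd_j.
\end{equation}

The main case of the next proposition is $\lambda_0=\lambda=1$. The other values are needed only to prove log canonicity.

\begin{proposition}\label{key}
Suppose that $A_{\lambda_0}\geq0$ on all divisorial valuations with center on $X$. Let $v$ be a divisorial valuation whose center contains $x$, and let $\lambda\in[\lambda_0,1]$ satisfy
$$(\lambda-\lambda_0)\sum_jc_jv(\frb_j)\leq\frac12.$$
Then there is a divisorial valuation $v'$, whose center is contained in that of $v$, such that $A_0(v')\leq A_\lambda(v)$.
\end{proposition}

\begin{proof}
Put $\alpha=A_\lambda(v)$ and $m_j=v(\frb_j)$. Choose a positive integer $N$ such that
\begin{equation}\label{choice}
N\geq2(\alpha+1)m_j\quad\text{for all }j,
\end{equation}
and let $\cX$ be the corresponding degeneration. Let $Y=\cX\times\AA^1$, with coordinate $t$ on the second factor, and let $\Delta_Y$ be the pull-back of $\Delta_{\cX}$. On $Y$ we have the ideals
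$$\widetilde{\frb}_j=s^{-Nd_j}\frb_j\cdot\cO_Y\quad\text{and}\quad\widetilde{\frc}_j=s^{-Nd_j}\frc_j\cdot\cO_Y.$$
Since $s^{-N(d_j+1)}\frq_j\subseteq\cR$, they satisfy
\begin{equation}\label{inclusion}
\widetilde{\frc}_j\subseteq\widetilde{\frb}_j+(s^N).
\end{equation}
We consider the triple $(Y,\Delta_Y,\frd)$, where
$$\frd=\prod_j\big(\widetilde{\frb}_j+(t^{m_j})\big)^{\lambda c_j}\cdot\prod_j\widetilde{\frc}_j^{\,(1-\lambda)c_j},$$
the factors with exponent zero being omitted.

Let $u$ be a divisorial valuation with center on $Y$. Proposition~\ref{rees} and Lemma~\ref{product} give
$$A_{Y,\Delta_Y}(u)\geq A_{X,\Delta}(u_X)+u(s)+u(t)-N\cdot A_{X,\Delta}(\ord_F)\,u(s).$$
We also have $u(\widetilde{\frb}_j)=u_X(\frb_j)-Nd_ju(s)$, and similarly for $\widetilde{\frc}_j$. By (\ref{place}) the terms involving $N$ cancel, and for every $\theta\in[0,1]$ we obtain
\begin{equation}\label{cancel}
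A_{Y,\Delta_Y}(u)-\sum_jc_j\big(\theta\,u(\widetilde{\frb}_j)+(1-\theta)\,u(\widetilde{\frc}_j)\big)\geq A_\theta(u_X)+u(s)+u(t).
\end{equation}
Write $e_j(u)=\min\{u(\widetilde{\frb}_j),m_ju(t)\}$, so that
\begin{equation}\label{formula}
A_{Y,\Delta_Y,\frd}(u)=A_{Y,\Delta_Y}(u)-\sum_jc_j\big(\lambda\,e_j(u)+(1-\lambda)\,u(\widetilde{\frc}_j)\big).
\end{equation}
Since $u(\widetilde{\frc}_j)\geq0$, we have
$$\lambda\,e_j(u)+(1-\lambda)\,u(\widetilde{\frc}_j)\leq\lambda_0\,u(\widetilde{\frb}_j)+(1-\lambda_0)\,u(\widetilde{\frc}_j)+(\lambda-\lambda_0)m_ju(t).$$
Combining this with (\ref{cancel}) for $\theta=\lambda_0$, and using the hypotheses on $\lambda_0$ and $\lambda$, we get
\begin{equation}\label{bound}
A_{Y,\Delta_Y,\frd}(u)\geq u(s)+\frac12u(t).
\end{equation}
In particular, $(Y,\Delta_Y,\frd)$ is log canonical.

Let $\widetilde v$ be the Gauss extension of $v$ with $\widetilde v(s)=0$ and $\widetilde v(t)=1$. If $C_0$ is the center of $v$, then the center $C$ of $\widetilde v$ on $Y$ is the closure of $C_0\times\GG_m\times\{0\}$. We have $e_j(\widetilde v)=m_j$, hence
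$$A_{Y,\Delta_Y,\frd}(\widetilde v)=\alpha+1.$$
As $x\in C_0$, Proposition~\ref{rees} shows that $C$ meets $\dv(s)$, necessarily in codimension one. Lemma~\ref{special} now provides a divisorial valuation $u$ with center in $C\cap\dv(s)$ and
\begin{equation}\label{upper}
A_{Y,\Delta_Y,\frd}(u)\leq\alpha+2.
\end{equation}

Both $s$ and $t$ vanish on the center of $u$, so $u(s)\geq1$ and $u(t)\geq1$. From (\ref{bound}) and (\ref{upper}) we deduce that $u(t)\leq2(\alpha+1)$. Then (\ref{choice}) gives $m_ju(t)\leq Nu(s)$, and by (\ref{inclusion})
$$u(\widetilde{\frc}_j)\geq\min\{u(\widetilde{\frb}_j),Nu(s)\}\geq e_j(u).$$
Substituting this in (\ref{formula}), and applying (\ref{cancel}) with $\theta=0$, we find
$$\alpha+2\geq A_{Y,\Delta_Y}(u)-\sum_jc_ju(\widetilde{\frc}_j)\geq A_0(u_X)+u(s)+u(t)\geq A_0(u_X)+2.$$
The center of $u_X$ lies in $C_0$. Hence $u_X$ is nontrivial, and we may take $v'=u_X$.
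\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix a log resolution of $\Delta$ and of all the $\frb_j$ and $\frc_j$. The condition $A_\lambda\geq0$ can be tested on the finitely many components of the resulting simple normal crossing divisor. After shrinking $X$ around $x$, we may assume that the center of each of them contains $x$.

Let $\lambda_0$ be the largest element of $[0,1]$ with $A_{\lambda_0}\geq0$. If $\lambda_0<1$, then one of these components $E$ satisfies $A_\lambda(\ord_E)<0$ for all $\lambda>\lambda_0$. Proposition~\ref{key}, applied to $\ord_E$ with $\lambda$ close to $\lambda_0$, gives a valuation $v'$ with $A_0(v')<0$. This is impossible. Hence $\lambda_0=1$, that is, $(X,\Delta,\prod_j\frb_j^{c_j})$ is log canonical around $x$.

We now apply Proposition~\ref{key}, with $\lambda_0=\lambda=1$, to the valuations with center $x$. This gives
$$\mld_x\Big(X,\Delta,\prod_j\frc_j^{c_j}\Big)\leq\mld_x\Big(X,\Delta,\prod_j\frb_j^{c_j}\Big).$$
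The opposite inequality holds because $\frb_j\subseteq\frc_j$. The ideals $\fra_j$ are one possible choice for the $\frb_j$, so they give the same value.
\end{proof}

The following consequence does not require $X$ to be of klt type.

\begin{corollary}\label{generators}
Let $x$ be a closed point of a pair $(X,\Delta)$. Let $g_1,\ldots,g_d$ and $g'_1,\ldots,g'_d$ be elements of $\frm_x$ that generate the same ideal of $\cO_{X,x}$. If $(X,\Delta+\sum_i\dv(g_i))$ is log canonical around $x$, then so is $(X,\Delta+\sum_i\dv(g'_i))$, and the two pairs have the same minimal log discrepancy at $x$.
\end{corollary}

\begin{proof}
Over a local ring, two generating $d$-tuples of a module differ by an invertible matrix, and such a matrix is a product of diagonal and elementary ones. It is therefore enough to consider the replacement of $g_1$ by $g_1+hg_2$.

After shrinking $X$, the pair $(X,\Delta)$ is log canonical. Let $\rho\colon(X_1,\Delta_1)\to(X,\Delta)$ be a crepant $\QQ$-factorial dlt modification; in particular, $X_1$ is of klt type. Let $y\in\rho^{-1}(x)$ be a closed point, and let $F$ be a component through $y$ of the divisor of $g_2$ on $X_1$. Since $(X_1,\Delta_1,\prod_i(g_i))$ is log canonical, $F$ is a log canonical place, and $\ord_F(g_1)=0<\ord_F(hg_2)$. By Theorem~\ref{thm1}, replacing $g_1$ by $g_1+hg_2$ preserves both log canonicity around $y$ and the minimal log discrepancy at $y$. This holds for all $y\in\rho^{-1}(x)$, so we conclude by Remark~\ref{rem_closed} and the properness of $\rho$.
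\end{proof}

\section{Families of log canonical pairs}

We now deduce the two results on families from Corollary~\ref{generators}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Independence of the coordinates is a special case of Corollary~\ref{generators}. For semicontinuity, we show that for every irreducible closed subset $V\subseteq X$ there is a number $\alpha$ such that $\mu_f\leq\alpha$ on $V$, with equality on a dense open subset of $V$. This suffices: applied to the components of the closure of $\{\mu_f\leq c\}$, it shows that this set is closed.

The question is local on $B$. We may thus assume that there are functions $y_1,\ldots,y_d$ such that the $y_i-y_i(b)$ are local coordinates at every $b\in B$. Put $g_i=y_i\circ f$. Let $\iota\colon V'\to V$ be a resolution, let $r=\dim V$, and let $\Gamma\subseteq X\times V'$ be the graph of $\iota$. On $X\times V'$ consider
$$h_i(x,a)=g_i(x)-g_i(\iota(a))\quad\text{and}\quad\Theta=\Delta+\sum_i\dv(h_i).$$
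Let $a\in V'$ be a closed point, let $x=\iota(a)$, and let $s_1,\ldots,s_r$ be local coordinates centered at $a$. At $(x,a)$, the functions $h_i,s_l$ generate the same ideal as the functions $g_i-g_i(x),s_l$. By Corollary~\ref{generators} and Remark~\ref{rem_product}, the pair $(X\times V',\Theta+\sum_l\dv(s_l))$ is log canonical around $(x,a)$, and
\begin{equation}\label{graph}
\mld_{(x,a)}\Big(X\times V',\Theta+\sum_l\dv(s_l)\Big)=\mu_f(x).
\end{equation}
In particular, $(X\times V',\Theta)$ is log canonical around $\Gamma$. Let $\alpha=\mld_{\eta_\Gamma}(X\times V',\Theta)$. By Lemma~\ref{special}, some divisor with center $(x,a)$ has log discrepancy at most $\alpha+r$ for $\Theta$. Each $s_l$ has order at least one along it, so (\ref{graph}) gives $\mu_f(x)\leq\alpha$.

For the opposite inequality, take a log resolution of $(X\times V',\Theta)$ on which the inverse image of $\Gamma$ is a divisor. Over a dense open subset of $V'$, the resolution and all strata of its simple normal crossing divisor are smooth over $V'$. Over this subset every component of the inverse image of $\Gamma$ has center $\Gamma$, hence log discrepancy at least $\alpha$. For $a$ in this subset, we still have simple normal crossings after adding the $\dv(s_l)$. The left-hand side of (\ref{graph}) is then at least $\alpha$.
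\end{proof}

To prove Theorem~\ref{thm3}, we construct a model on which all the fibers of $f$ become Cartier divisors containing a common subscheme.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\widetilde{\AA}^2$ be the blow-up of $\AA^2$ at the origin, viewed as a line bundle over $\PP^1$. Then $Y=X\times_{\PP^1}\widetilde{\AA}^2$ is a line bundle over $X$, and $Y\to Z\times\AA^2$ is a contraction. Let $S$ be the zero section, and let $\Delta_Y$ and $Y_b$ be the pull-backs of $\Delta$ and $X_b$. The pair $(Y,\Delta_Y)$ is log canonical. Since the exceptional curve is a canonical divisor on $\widetilde{\AA}^2$, the hypothesis on $K_X+\Delta$ gives
\begin{equation}\label{trivial}
K_Y+\Delta_Y-S\sim_{\RR}L_Y,
\end{equation}
where $L_Y$ is the pull-back of $L$.

Let $(Y_1,\Delta_1)$ be a crepant $\QQ$-factorial dlt modification of $(Y,\Delta_Y)$, and let $S_1$ be the pull-back of $S$. Over $Z\times\AA^2$ we have $K_{Y_1}+\Delta_1\sim_{\RR}S_1$. The image of $S_1$ is $Z\times\{0\}$, which has codimension two, so $S_1$ is very exceptional in the sense of \cite{Bir}. We now use \cite[Theorem~1.8]{Bir}: if the log canonical class of a $\QQ$-factorial dlt pair is relatively $\RR$-linearly equivalent to an effective very exceptional divisor, then a relative Minimal Model Program with ample scaling terminates and contracts that divisor. Let $(Y',\Delta')$ be its outcome. Pushing forward (\ref{trivial}), we see that $(Y',\Delta')$ is crepant to $(Y,\Delta_Y-S)$. Thus
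$$A_{Y',\Delta'}(u)=A_{Y,\Delta_Y}(u)+u(S)$$
for every divisorial valuation $u$ with center on $Y$.

For $b\in\PP^1$, let $g_b$ be a linear form on $\AA^2$ defining the corresponding line. Its divisor on $Y$ is $S+Y_b$. For $b\neq c$, the pair $(Y',\Delta'+\dv(g_b)+\dv(g_c))$ is therefore crepant to $(Y,\Delta_Y+S+Y_b+Y_c)$. By Remark~\ref{rem_product}, it is log canonical around the inverse image of $Z\times\{0\}$ if and only if $(X,\Delta+X_b+X_c)$ is log canonical. In that case, its minimal log discrepancy over $(z,0)$ equals $\mld_{p^{-1}(z)}(X,\Delta+X_b+X_c)$.

Put $\mu=\mld_{p^{-1}(z)}(X,\Delta)$. For general $b$ and $c$, Bertini's theorem on a log resolution shows that $(X,\Delta+X_b+X_c)$ is log canonical and
\begin{equation}\label{all_fibers}
\mld_{p^{-1}(z)}(X,\Delta+X_b+X_c)=\mu.
\end{equation}
The ideal $(g_b,g_c)$ on $Y'$ does not depend on $b\neq c$. By Corollary~\ref{generators} and Remark~\ref{rem_closed}, log canonicity and (\ref{all_fibers}) therefore hold for all $b\neq c$. In particular,
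$$\mld_{p^{-1}(z)\cap X_b}(X,\Delta+X_b)\geq\mu.$$

Let $E$ be a divisor with center $C\subseteq p^{-1}(z)$ and $A_{X,\Delta}(\ord_E)=\mu$. By (\ref{all_fibers}), $C$ lies in no fiber of $f$. Being projective, it meets $X_b$ in codimension one. Lemma~\ref{special} gives a valuation $v$ with center in $C\cap X_b$ and $A_{X,\Delta}(v)\leq\mu+1$. Since $v(X_b)\geq1$, we get $A_{X,\Delta+X_b}(v)\leq\mu$.
\end{proof}

\begin{example}\label{example}
The following example is modeled on the phenomenon found in \cite{NS}. Let $P$ be the $\PP^3$-bundle over $\PP^1$ with homogeneous coordinates $u_0,u_1,u_2$ of bidegree $(1,0)$, $w$ of bidegree $(1,-1)$, and $y_0,y_1$ of bidegree $(0,1)$. Let $V\subset P$ be the smooth threefold
$$u_0^3+u_1^3+u_2^3=(y_0^3+y_1^3)w^3,$$
and let $D=\{w=0\}\cap V$. Then $K_V+D$ is the pull-back of $K_{\PP^1}$. Let the group of order three act on $V\times\AA^2$ with weights $(1,2)$ on $(u_1,u_2)$, weights $(1,1)$ on $\AA^2$, and trivially on the other coordinates. Let $(X,\Delta)$ be the quotient of $(V\times\AA^2,D\times\AA^2)$, let $Z$ be the quotient of $\AA^2$, and let $z$ be the image of the origin.

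The fixed locus is a smooth curve disjoint from $D\times\AA^2$, of transversal type $\frac13(1,2,1,1)$. Hence $\mld_{p^{-1}(z)}(X,\Delta)=5/3$, and Theorem~\ref{thm3} gives the value $5/3$ for every $b$.

The family is not isotrivial, since three fibers of $V$ are cones over the Fermat cubic curve and the others are smooth. The group acts freely on the minimal resolution of such a cone. The corresponding fiber $(X_b,\Delta|_{X_b})$ thus has minimal log discrepancy $2$ over $z$. So Theorem~\ref{thm3} would be false for the minimal log discrepancies of the fibers themselves.
\end{example}

We conclude with a product formula for pull-backs of the family in Theorem~\ref{thm3}. Let $(T,\Gamma)$ be a log canonical pair, $o\in T$ a closed point, and $\psi$ a nonconstant rational function on $T$. Choose a log resolution $T'\to T$ on which $\psi$ is a morphism to $\PP^1$, and let $\Gamma'$ be the crepant boundary. Put $X'=X\times_{\PP^1}T'$, and let $\Delta'$ be the pull-back of $\Delta$.

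Local stability is preserved by base change (see \cite[Chapter~4]{Kol2}). Hence $(X',\Delta')$ is a log canonical pair, and $K_{X'/T'}+\Delta'$ is the pull-back of $K_{X/\PP^1}+\Delta$. It follows that
$$A_\psi(v):=A_{X',\Delta'}(v)-v(\Gamma')$$
does not depend on the choice of $T'$.

\begin{corollary}\label{additivity}
The minimum of $A_\psi$ on the divisorial valuations centered over $(z,o)\in Z\times T$ is
$$\mld_{p^{-1}(z)}(X,\Delta)+\mld_o(T,\Gamma).$$
In particular, it is independent of $\psi$.
\end{corollary}

\begin{proof}
Let $\mu$ be the first summand, and let $v$ be centered over $(z,o)$. We may choose $T'$ so that $v$ restricts on $\CC(T)$ to $q\cdot\ord_D$, for a prime divisor $D\subset T'$. Writing $D$ also for its pull-back to $X'$, we have
$$A_\psi(v)=A_{X',\Delta'+D}(v)+q\cdot A_{T,\Gamma}(\ord_D).$$
We claim that $A_{X',\Delta'+D}(v)\geq\mu$. This can be checked \'etale locally over the generic point of $D$.

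If $D$ dominates $\PP^1$, then $X'$ is locally the product of $X$ with an affine space, in which $D$ is a coordinate hyperplane. The claim follows from Lemma~\ref{product}. If $D$ maps to a point $b$, then $X'$ is locally the product of an affine space with a cyclic cover of $X$ branched along $X_b$. The pair $(X',\Delta'+D)$ is then obtained from $(X,\Delta+X_b)$ by crepant pull-back to the cover and passage to the product. Lemma~\ref{product} and \cite[Proposition~5.20]{KM} give $A_{X',\Delta'+D}(v)\geq A_{X,\Delta+X_b}(v_X)$, which is at least $\mu$ by Theorem~\ref{thm3}. This proves the claim, and with it the lower bound.

Now let $D$ compute $\mld_o(T,\Gamma)$. We saw in the proof of Theorem~\ref{thm3} that a divisor $E$ computing $\mu$ dominates $\PP^1$. By generic smoothness of $T'\to\PP^1$, it induces a divisor over $X'$ of log discrepancy $\mu$ for $(X',\Delta')$, whose center $C$ lies over $z$ and dominates $T'$. Since $C$ is proper over $T'$, some component of $C\cap D$ maps onto $D\subset T'$. Lemma~\ref{special} gives a valuation $v$ with this center such that $A_{X',\Delta'+D}(v)\leq\mu+1-q$, where $q=v(D)\geq1$. The claim forces $q=1$, and then $A_\psi(v)=\mu+\mld_o(T,\Gamma)$.
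\end{proof}

\begin{remark}\label{rem_ACC}
We sketch, as motivation only, how Theorem~\ref{thm3} is related to the ACC Conjecture. Take for $T$ a toric surface singularity and for $\psi$ a monomial. Exactly one toric divisor $D_\psi$ over $o$ dominates $\PP^1$ when $\psi$ is indeterminate at $o$, and as $T$ and $\psi$ vary, its log discrepancies are dense in an interval.

Suppose that the invariant in Theorem~\ref{thm3} dropped at some point, which we may place in $\PP^1\smallsetminus\{0,\infty\}$, with $0$ and $\infty$ general. For a high fiber power of $X$, the minimum in Corollary~\ref{additivity} would then be a constant plus the log discrepancy of $D_\psi$, in violation of ACC. Lower semicontinuity, applied directly to the family, allows such a drop. Corollary~\ref{additivity} shows that this source of counterexamples does not exist in characteristic zero.
\end{remark}

\end{document}
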